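\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ctwo}{$\text{C}^2$}
\newcommand{\FOtwo}{$\text{FO}^2$}
\newcommand{\SPone}{\mathsf{\#P_1}}
\newcommand{\ax}[1]{\mathit{#1}}
\newcommand{\both}{\leftrightarrow}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Higher Connectivity Axioms in Weighted First Order Model Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted first-order model counting (WFOMC) for the two-variable logic with counting quantifiers, \Ctwo{}, takes time polynomial in the domain size. Kuang, Ku\v{z}elka, Wang and Wang showed that this remains true when one relation must satisfy an axiom from a list that includes connectedness, strong connectedness and acyclicity. We extend the list by a general criterion. An axiom is tractable if it forbids vertex sets that can be recognized from degrees and edge counts, and if connected unions of minimal forbidden sets are again forbidden. With a companion algorithm for vertex separators, we obtain, for every fixed $k$, the tractability of $k$-edge-connectivity, $k$-vertex-connectivity, $k$-arc-strong connectivity, and rooted $k$-connectivity in both its arc and vertex versions. Bounded arboricity, bounded degeneracy and Hall's condition are also covered. The remaining standard notion behaves differently: with the axiom of strong $k$-vertex-connectivity, WFOMC for \Ctwo{} is $\SPone$-hard for every $k\ge7$.
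\end{abstract}

\section{Introduction}

The \emph{weighted first-order model counting} problem (WFOMC) takes a sentence, weights for its predicates and a number $n$, and returns the total weight of the models on $\{1,\dots,n\}$. It underlies lifted inference in statistical relational models, and it offers a common language for counting labeled structures. A class of sentences is \emph{domain-liftable} if, for each of its sentences, the answer can be computed in time polynomial in $n$. The two-variable fragment \FOtwo{} is domain-liftable \cite{V11,VMD14}, and so is its extension \Ctwo{} by counting quantifiers, even with cardinality constraints \cite{K21}. With three variables the problem becomes $\SPone$-hard \cite{BVGS15}.

One can go beyond \Ctwo{} by adding an \emph{axiom}, which is a condition on the digraph $G(R)$ of a distinguished binary relation $R$. Trees, linear orders, acyclic digraphs and connected graphs were first treated by separate arguments \cite{vBK23,TK23,MBS25}. Kuang, Ku\v{z}elka, Wang and Wang \cite{KKWW24} unified these results through graph polynomials. They also added bipartiteness, strong connectedness and a prescribed number of components.

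Their polynomials count colorings that are constant or monotone along arcs. Such colorings describe vertex sets that no arc enters, and the connectivity axioms of \cite{KKWW24} are accordingly all of order one. That paper asks for further tractable axioms and for a better understanding of hardness. We study the following form of the question.
\begin{quotation}\itshape
Which conditions on all vertex subsets of $G(R)$, and in particular which forms of $k$-connectivity, can be added to \Ctwo{} without losing domain-liftability?
\end{quotation}

\subsection{Our Contribution}

We consider axioms of the form ``no nonempty vertex set is bad''. Roughly, badness is \emph{local} if it can be read from the edge counts inside the set and from the truncated degrees of its vertices, taken separately inside and outside the set. The bad sets are \emph{coherent} if every connected union of minimal bad sets is bad. Section~\ref{sec:local} gives the precise definitions.

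\begin{theorem}\label{thm:criterion}
Suppose that badness is local and that the bad sets of every digraph are coherent. Then \Ctwo{} with cardinality constraints and the axiom ``$G(R)$ has no bad set'' is domain-liftable.
\end{theorem}

Together with the exponential formula, this criterion recovers the axioms of \cite{KKWW24} (Remark~\ref{rem:old}). It also yields five of the seven axioms in Table~\ref{tab:axioms}. The other two use the same expansion with a different counting algorithm.

\begin{table}[t]
\centering
\caption{Domain-liftable axioms. Here $S$ is a unary predicate. The integers $k,\ell$ are fixed, while the rationals $a,b$ may be part of the input.}\label{tab:axioms}
\begin{tabular}{l|p{0.58\textwidth}|l}
\hline
\textbf{Axiom} & \textbf{Description} & \textbf{Theorem}\\ \hline\hline
$\ax{arcstrong}_k(R)$ & at least $k$ arcs enter each nonempty proper vertex set; for symmetric $R$, this is $k$-edge-connectivity & \ref{thm:arc}\\ \hline
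$\ax{flow}_{k,\ell}(R,S)$ & each vertex outside $S$ has $k$ arc-disjoint paths from $S$ and $\ell$ arc-disjoint paths to $S$ & \ref{thm:arc}\\ \hline
$\ax{fan}_k(R,S)$ & each vertex $v\notin S$ has $k$ paths from $S$ that share only $v$ & \ref{thm:fan}\\ \hline
$\ax{vconn}_k(R)$ & $R$ is symmetric and $G(R)$ is $k$-vertex-connected & \ref{thm:vconn}\\ \hline\hline
$\ax{sparse}_{a,b}(R)$ & each nonempty $X$ spans at most $a|X|-b$ adjacent pairs & \ref{thm:other}\\ \hline
$\ax{hall}(R,S)$ & $S$ can be matched along arcs into its complement & \ref{thm:other}\\ \hline
$\ax{degen}_k(R)$ & each nonempty $X$ has a vertex with at most $k$ in-neighbors in $X$ & \ref{thm:other}\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:table}
For all fixed $k$ and $\ell$, \Ctwo{} with cardinality constraints and any one axiom of Table~\ref{tab:axioms} is domain-liftable.
\end{theorem}

The sentence may constrain $R$ and relate it to other predicates. For example, the theorem counts $k$-arc-strong tournaments, and it computes partition functions of two-variable Markov logic networks conditioned on $k$-connectivity.

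Connectivity can be undirected, rooted or strong, and it can refer to edges or to vertices. Theorem~\ref{thm:table} covers five of these six notions for every $k$. It is natural to expect the same for the sixth. Let $\ax{strong}_k(R)$ say that $G(R)$ has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are deleted. We show that the expectation is false unless $\SPone\subseteq\mathsf{FP}$.

\begin{theorem}\label{thm:hard}
For every $k\ge7$ there is a \Ctwo{} sentence with cardinality constraints and weights $\pm1$ whose WFOMC under the axiom $\ax{strong}_k(R)$ is $\SPone$-hard.
\end{theorem}

In particular, coherence cannot be dropped from Theorem~\ref{thm:criterion} (Remark~\ref{rem:needed}). The axiom $\ax{strong}_1$ is tractable by \cite{KKWW24}. We do not settle $\ax{strong}_k$ for $2\le k\le6$.

\subsection{Related Work}

Work after \cite{KKWW24} has treated axioms on two relations \cite{KKKWW25}, ordered domains \cite{T26} and modulo counting quantifiers \cite{S26}. Zou et al.\ \cite{Z26} count graphs of bounded treewidth that satisfy any fixed monadic second-order property. Our connectivity axioms put no bound on treewidth or density. Classical enumeration covers connected and $2$-connected graphs \cite{HP73}, $3$-connected graphs \cite{W82}, and strongly connected digraphs (see \cite{PD19}). To our knowledge, WFOMC for \Ctwo{} with $k$-connectivity axioms, $k\ge2$, has not been treated in the literature.

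We borrow several ideas. Lemma~\ref{lem:packing} is the usual cluster form of inclusion--exclusion, and it generalizes Robinson's signed sum over sources \cite{R73}. Solid sets and their uncrossing properties come from the source location problem; see B\'ar\'asz, Becker and Frank \cite{BBF05}. The uncrossing of vertex separators is in the style of Mader \cite{M71}. The hardness proof uses cancellation by negative weights, as in \cite{VMD14}, and starts from the tiling problem of \cite{KKKWW25}.

\section{Preliminaries}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. For a vector $\bm a$ of nonnegative integers, $|\bm a|=\sum_i a_i$, $\bm a!=\prod_i a_i!$ and $\bm x^{\bm a}=\prod_i x_i^{a_i}$. The coefficient of $\bm x^{\bm a}$ in $F$ is $[\bm x^{\bm a}]F$.

Digraphs have no parallel arcs, but two vertices may be joined in both directions. Undirected graphs are symmetric digraphs. For a vertex set $X$, let $\rho(X)$ and $\delta(X)$ be the numbers of arcs entering and leaving $X$. Let $N^-(X)$ and $N^+(X)$ be its sets of in-neighbors and out-neighbors outside $X$.

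\subsection{Weighted First Order Model Counting}

Sentences are function-free, with predicates of arity at most two. Each predicate $P$ has rational weights $w(P)$ and $\overline w(P)$. The weight of a structure is the product of $w(P)$ over its true ground atoms and $\overline w(P)$ over its false ones, where $P$ is the predicate of the atom. WFOMC sums these weights over all models on $[n]$.

As in \cite{KKWW24}, the \Ctwo{} sentence is fixed. The input consists of $n$ in unary, the bounds in cardinality constraints such as $|P|=m$, and possibly ground unary literals. Our axioms are invariant under isomorphism and ignore loops, which the sentence can control.

The class $\SPone$ consists of the $\mathsf{\#P}$ functions with unary input. A problem is $\SPone$-hard if each such function is computable in polynomial time with an oracle for the problem.

\subsection{The Census Polynomial}

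Fix a set $[p]$ of colors, and assume that the color of a vertex determines whether it is in $S$. Introduce variables $y_{i\to j}$ and $y_{i\both j}=y_{j\both i}$. For a colored digraph $G$, the monomial $y^G$ has one factor for each adjacent pair. The factor is $y_{i\to j}$ for a single arc from color $i$ to color $j$, and $y_{i\both j}$ for a pair joined in both directions.

For $\bm c\in\mathbb N^p$, fix a set $V$ with $c_i$ vertices of color $i$. The \emph{census polynomial} of an axiom $A$ is
\[
P_A(\bm c)=\sum_{G\text{ on }V,\ G\text{ satisfies }A}y^G .
\]
It has a fixed number of variables and degree at most $|\bm c|^2$.

\begin{lemma}\label{lem:census}
Suppose that, for every fixed $p$, the polynomial $P_A(\bm c)$ is computable in time polynomial in $|\bm c|$. Then \Ctwo{} with cardinality constraints and $A$ is domain-liftable.
\end{lemma}

\begin{proof}
The reductions of \cite{VMD14,K21} replace the sentence by one of the form $\forall x\forall y\,\psi(x,y)$, with $\psi$ quantifier-free, evaluated at polynomially many weightings. They only add fresh predicates and change weights. They therefore remain valid when an axiom or ground unary literals are conjoined; see also \cite[Section~2]{KKKWW25}.

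Color each element by its 1-type, that is, by the truth values of its unary and reflexive atoms. Discard the 1-types that violate $\psi(x,x)$. Given the colors and $G(R)$, the remaining atoms can be summed independently for each pair of elements. The contribution of a pair depends only on its two colors and its arcs. The vector $\bm c$ and the monomial $y^G$ determine the number of pairs of each kind, including nonadjacent pairs. Hence $P_A(\bm c)$ determines the total weight for any one coloring with counts $\bm c$.

It remains to multiply by the number of these colorings and sum over the polynomially many $\bm c$. Ground unary literals divide the domain into a bounded number of classes, so this number is a sum of polynomially many products of multinomial coefficients.
\end{proof}

\subsection{Joining Units with Prescribed Degrees}

We need one standard dynamic program, a variant of the treatment of counting quantifiers in \cite{K21,S26}.

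\begin{lemma}\label{lem:join}
Fix a finite set of states, a finite commutative monoid $(M,\oplus)$, and Laurent polynomials $L(\sigma,\alpha;\sigma',\alpha')=L(\sigma',\alpha';\sigma,\alpha)$ for states $\sigma,\sigma'$ and $\alpha,\alpha'\in M$. Consider $n$ units, where unit $u$ has a state $\sigma_u$ and a target $t_u\in M$. The sum of
\[
\prod_{\{u,v\}}L(\sigma_u,\alpha_{uv};\sigma_v,\alpha_{vu})
\]
over all $(\alpha_{uv})_{u\ne v}$ with $\bigoplus_{v\neq u}\alpha_{uv}=t_u$ for every $u$ depends only on the number of units with each state and target. It is computable in time polynomial in $n$.
\end{lemma}

\begin{proof}
Remove the units one at a time. Classify each remaining unit by its state, its target and its partial sum toward the removed units. There are boundedly many classes, and hence polynomially many vectors of class sizes. To remove $u$, choose how many remaining units $v$ of each class receive each value of $(\alpha_{uv},\alpha_{vu})$. Check the target of $u$, multiply by the multinomial coefficients and the powers of $L$, and update the class sizes.
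\end{proof}

\section{Local Axioms}\label{sec:local}

\subsection{Definition}

Let $\mathcal B$ be a family of nonempty subsets of a finite set $V$, called the \emph{bad} sets. A nonempty collection of sets is \emph{connected} if its intersection graph is connected.

\begin{definition}
The family $\mathcal B$ is \emph{coherent} if the union of every connected collection of inclusion-minimal bad sets is bad.
\end{definition}

A \emph{packing} in $U$ is a possibly empty collection of disjoint nonempty subsets of $U$. For any family $\mathcal B$, define $\mu$ and $Z$ by
\begin{equation}\label{eq:mu}
Z(U)=\sum_{\mathcal X\text{ packing in }U}\ \prod_{X\in\mathcal X}\mu(X),\qquad
\mu(X)=0\ \text{ if }X\notin\mathcal B,\qquad Z(X)=0\ \text{ if }X\in\mathcal B .
\end{equation}
The packing $\{X\}$ contributes $\mu(X)$ to $Z(X)$, so these conditions determine $\mu$ by induction on $|X|$. Both $\mu(X)$ and $Z(X)$ depend only on which subsets of $X$ are bad.

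An $n$-element set has at most $(n+1)^n$ packings. A packing by proper subsets satisfies $\sum|X|^2\le n(n-1)$. By induction, $|\mu(X)|\le(n+1)^{n^2}$ whenever $|X|\le n$. Consequently, all numbers in our algorithms have polynomial length.

\begin{lemma}\label{lem:packing}
If $\mathcal B$ is coherent, then $Z(U)=1$ when $U$ contains no bad set, and $Z(U)=0$ otherwise.
\end{lemma}

\begin{proof}
Let $Z'(U)=\sum_{\mathcal C}(-1)^{|\mathcal C|}$, where $\mathcal C$ ranges over all collections of minimal bad sets contained in $U$. This is $1$ if $U$ contains no bad set, and $0$ otherwise. Let $\mu'(X)$ be the same signed sum over the connected collections with union $X$. Splitting $\mathcal C$ into connected components shows that $Z'$ and $\mu'$ satisfy the first condition in \eqref{eq:mu}. Coherence gives the second condition, and the third is immediate. Hence $\mu'=\mu$ and $Z'=Z$.
\end{proof}

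To define locality, fix a threshold $t\ge0$. A neighbor of a vertex $v$ has one of $3p$ \emph{kinds}, given by its color and by whether it is joined to $v$ by an incoming arc, an outgoing arc, or both. Let $d(v,X)$ list the numbers of neighbors of each kind in $X\setminus\{v\}$, each truncated at $t$. These lists lie in the finite monoid $M=\{0,\dots,t\}^{3p}$, where $\oplus$ is truncated addition.

\begin{definition}
The \emph{label} of $v\in X$ is the triple consisting of its color, its outer degree $d(v,V\setminus X)$ and its inner degree $d(v,X)$. The \emph{profile} of $X$ consists of the number of its vertices with each label and the monomial $y^{G[X]}$. Badness is \emph{local} if, for some fixed $t$, it is decidable in polynomial time from the profile.
\end{definition}

\subsection{Fast Calculation}

\begin{proposition}\label{prop:local}
If badness is local, then $\sum_G Z(V)\,y^G$, taken over all digraphs on a given colored set $V$, is computable in polynomial time.
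\end{proposition}

\begin{proof}
Put $\nu(X)=\mu(X)+1$ for singletons and $\nu(X)=\mu(X)$ otherwise. Completing each packing by singletons shows that $Z(U)$ is the sum, over all partitions of $U$, of the product of $\nu$ over the parts. Distinguishing one element of $U$ gives
\begin{equation}\label{eq:split}
|U|\,Z(U)=\sum_{\emptyset\ne X\subseteq U}|X|\,\nu(X)\,Z(U\setminus X).
\end{equation}

For each vector $\bm a$ of label counts, fix a set $X_{\bm a}$ with these labels. Write $e(v)$ and $g(v)$ for the outer and inner degree in the label of $v$. Consider the digraphs $H$ on $X_{\bm a}$ with $d_H(v,X_{\bm a})=g(v)$ for all $v$. In such a digraph, give a subset $Y$ the profile in which $v$ has outer degree $e(v)\oplus d_H(v,X_{\bm a}\setminus Y)$. This defines the bad subsets, and therefore $\nu$ and $Z$. Summing over these $H$, set
\[
z(\bm a)=\sum_H Z(X_{\bm a})\,y^H,\qquad u(\bm a)=\sum_H\nu(X_{\bm a})\,y^H .
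\]
We compute both polynomials by induction on $|\bm a|$. For a single vertex, both equal $1$ if its inner degree is zero and it is not bad. Otherwise both equal $0$.

Let $|\bm a|\ge2$. By \eqref{eq:split}, $z(\bm a)=u(\bm a)+r(\bm a)$, where
\[
r(\bm a)=\frac1{|\bm a|}\sum_{\emptyset\ne X\subsetneq X_{\bm a}}|X|\sum_H\nu(X)\,Z(X_{\bm a}\setminus X)\,y^H .
\]
For a given $X$, classify $H$ by two functions: the degree $h(v)$ of each vertex toward the opposite side of the split, and its degree $g'(v)$ toward its own side. They must satisfy $g'\oplus h=g$.

Once $X,h,g'$ are fixed, the arcs in $X$, the arcs in its complement and the crossing arcs can be chosen independently. Relabel each vertex with its color, outer degree $e\oplus h$ and inner degree $g'$. Let $\bm a'$ and $\bm a''$ count the new labels on the two sides. Every subset of either side keeps its profile. The sum over $H$ is therefore
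\[
u(\bm a')\,z(\bm a'')\,T,
\]
where $T$ is the total weight of the sets of crossing arcs with degrees $h$. Lemma~\ref{lem:join} computes $T$, with side and color as the state and $h(v)$ as the target.

This product depends only on the number of vertices with each value of $(\text{side},\text{color},e,h,g')$. There are polynomially many such count vectors. The number of triples $(X,h,g')$ realizing one of them is a product of multinomial coefficients. Thus $r(\bm a)$ is computable in polynomial time from smaller cases.

Now fix a monomial in the $y$ variables. Together with $\bm a$, it determines the profile of $X_{\bm a}$. If this profile is bad, the coefficient of the monomial in $z(\bm a)$ is zero. Otherwise its coefficient in $u(\bm a)$ is zero. In either case $z=u+r$ determines the other coefficient.

Finally, give the vertices of $V$ outer degree zero and sum $z$ over all assignments of inner degrees, again using multinomial coefficients.
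\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:packing}, the sum in Proposition~\ref{prop:local} is the census polynomial of the axiom. Apply Lemma~\ref{lem:census}.
\end{proof}

\subsection{Applications}

Let $f:2^V\to\mathbb Q\cup\{\infty\}$ be submodular. A nonempty set $X$ with finite $f(X)$ is \emph{$f$-solid} if $f(Y)>f(X)$ for every nonempty $Y\subsetneq X$.

\begin{lemma}[cf.\ \cite{BBF05}]\label{lem:solid}
The union of two intersecting $f$-solid sets is $f$-solid. For every $b$, the nonempty sets with $f(X)<b$ form a coherent family.
\end{lemma}

\begin{proof}
Suppose that $X$ is solid and that $W$ meets $X$ and has finite value. Then
\[
f(W\cup X)\le f(W)+f(X)-f(W\cap X)\le f(W),
\]
and the last inequality is strict unless $X\subseteq W$. Let $X,Y$ be intersecting solid sets. The inequality shows that $f(X\cup Y)$ is finite. Take a nonempty $W\subsetneq X\cup Y$ of finite value, and assume by symmetry that it meets $X$. Add first $X$ and then $Y$ to $W$. Neither step increases $f$, and at least one step decreases it. So $X\cup Y$ is solid.

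Minimal nonempty sets with $f<b$ are solid. A connected union of them is therefore solid, and its value is at most that of any member.
\end{proof}

\begin{theorem}\label{thm:arc}
For fixed $k,\ell$, \Ctwo{} with cardinality constraints and one axiom $\ax{flow}_{k,\ell}(R,S)$ or $\ax{arcstrong}_k(R)$ is domain-liftable.
\end{theorem}

\begin{proof}
Call a nonempty $X\subseteq V\setminus S$ bad if $\rho(X)<k$ or $\delta(X)<\ell$. By Menger's theorem, $\ax{flow}_{k,\ell}$ says that there is no bad set. Badness is local with $t=\max(k,\ell)$.

Let $\mathcal S$ consist of the subsets of $V\setminus S$ that are $\rho$-solid with $\rho<k$, or $\delta$-solid with $\delta<\ell$. Every minimal bad set is in $\mathcal S$. It suffices to show that $\mathcal S$ is closed under unions of intersecting members.

For two members of the same sort, this follows from Lemma~\ref{lem:solid}. Suppose that $X$ is $\rho$-solid and $Y$ is $\delta$-solid. Submodularity of $\rho$, applied to $X$ and $V\setminus Y$, gives
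\[
\rho(X\setminus Y)+\delta(Y\setminus X)\le\rho(X)+\delta(Y).
\]
If $X$ and $Y$ intersect and are not nested, both differences are nonempty proper subsets, which contradicts solidity. So they are nested, and their union is one of them. Theorem~\ref{thm:criterion} now applies.

For $\ax{arcstrong}_k$, take a fresh predicate $S$ with unit weights and $|S|=1$. Every set or its complement avoids $S$, so the axiom is equivalent to $\ax{flow}_{k,k}$. Divide the resulting count by $n$.
\end{proof}

\begin{theorem}\label{thm:other}
\Ctwo{} with cardinality constraints and one axiom $\ax{sparse}_{a,b}(R)$, $\ax{hall}(R,S)$ or $\ax{degen}_k(R)$ is domain-liftable.
\end{theorem}

\begin{proof}
For sparsity, let $f(X)$ be $a|X|$ minus the number of adjacent pairs in $X$. Call $X$ bad if $f(X)<b$. The function $f$ is submodular and is determined by the profile with $t=0$, so $a$ and $b$ need not be fixed.

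For matchings, call $X$ closed if no arc goes from $X\cap S$ to $V\setminus(X\cup S)$. Closed sets form a lattice. Put $f(X)=|X\setminus S|-|X\cap S|$ on closed sets and $f(X)=\infty$ elsewhere. Then $f$ is submodular and is determined by the profile with $t=1$. Hall's condition says that no set has $f<0$. In both cases Lemma~\ref{lem:solid} gives coherence.

For degeneracy, call $X$ bad if each of its vertices has more than $k$ in-neighbors in $X$. This is local with $t=k+1$, and every union of bad sets is bad.
\end{proof}

By the theorem of Nash-Williams \cite{NW64}, $\ax{sparse}_{a,a}$ with an integer $a$ says that the arboricity is at most $a$. The case $b=0$ bounds the maximum average degree.

\begin{remark}\label{rem:old}
For irreflexive $R$, the axioms $\ax{arcstrong}_1$ and $\ax{degen}_0$ express strong connectedness and acyclicity. For undirected graphs, $\ax{sparse}_{1,1}$ expresses being a forest. Suppose that an axiom holds exactly when it holds in each weak component. Then $\sum_{\bm c}P_A(\bm c)\bm x^{\bm c}/\bm c!=\exp C$, where $C$ counts its connected models, and $\exp(uC)$ gives each component weight $u$. The remaining axioms of \cite{KKWW24}, and their combinations, now follow by the encodings in that paper.
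\end{remark}

\section{Vertex Separator Axioms}

\subsection{Definition}

The profile of $X$ does not determine $|N^-(X)|$, because it does not record which vertices share an in-neighbor. We therefore need a second algorithm. Call the vertices of $N^-(X)$ the \emph{ports} of $X$. A port is \emph{attached} to those vertices of $X$ to which it sends an arc.

\begin{definition}
Fix $k$. Badness is \emph{port-defined} if every bad set has fewer than $k$ ports, and badness of $X$ is decidable in polynomial time from $|V|$, the number of ports of $X$ and the color counts of $X$.
\end{definition}

\subsection{Fast Calculation}

\begin{proposition}\label{prop:ports}
If badness is port-defined, then $\sum_G Z(V)\,y^G$, taken over all digraphs on a given colored set $V$, is computable in polynomial time.
\end{proposition}

\begin{proof}
The value $|V|$ in the badness test stays fixed throughout. A \emph{pattern} consists of $j<k$ numbered ports and a vector $\bm a$ that counts vertices by their color and their set of attached ports. Each port must be attached to some vertex. Fix a set $X_{\bm a}$ realizing the pattern, and call the $j$ ports its \emph{outer ports}.

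Any digraph $H$ on $X_{\bm a}$ determines the ports of all subsets of $X_{\bm a}$. It therefore determines $\mu$. Define
\[
m(\bm a)=\sum_H\mu(X_{\bm a})\,y^H,\qquad
s(\bm a)=\sum_H y^H\sum_{\mathcal X\ne\{X_{\bm a}\}}\ \prod_{X\in\mathcal X}\mu(X),
\]
where $\mathcal X$ ranges over packings in $X_{\bm a}$. Badness of $X_{\bm a}$ depends only on the pattern. By \eqref{eq:mu}, $m(\bm a)=-s(\bm a)$ in the bad case and $m(\bm a)=0$ otherwise. The required sum is $m(\bm a)+s(\bm a)$ for the pattern of $V$, which has no ports. There are polynomially many patterns. It suffices to compute $s(\bm a)$ from the values of $m$ on smaller patterns.

\para{Marking pairs} Call the members of $\mathcal X$ \emph{blocks}. Their vertices are \emph{covered}, and the other vertices are \emph{free}. We sum separately over the color counts $\bm c'$ of the free vertices. These determine the color counts $\bm c''$ of the covered vertices.

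For each pair in different blocks that is joined in both directions, write its weight as
\[
y_{i\both i'}=y_{i\to i'}\,y_{i'\to i}\,(1+\beta_{ii'}),\qquad
\beta_{ii'}=\frac{y_{i\both i'}}{y_{i\to i'}\,y_{i'\to i}}-1 .
\]
Expand the product, and call a pair \emph{marked} if it takes the term $\beta_{ii'}$. Thus $s(\bm a)$ becomes a sum over $H$, $\mathcal X$ and a set of marked pairs. Every arc between blocks now has its own weight, and every marked pair has one additional factor.

\para{Describing a block} Only blocks with fewer than $k$ ports contribute. A port of a block $X$ is \emph{inner} if it lies in $X_{\bm a}$. If there are $h$ inner ports, number them in all $h!$ ways, each with weight $1/h!$. An inner port is \emph{linked} if it forms a marked pair with some $x\in X$, and we then say that it is \emph{marked at} $x$. The \emph{description} of $X$ records:
\begin{itemize}
\item for each inner port, its color and its status, which is free, linked, or covered but not linked;
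\item a vector $\bm b$ counting the vertices of $X$ by their color, their attached outer ports, their attached inner ports, and the ports marked at them.
\end{itemize}
We admit every such record with $0<|\bm b|<|\bm a|$ and fewer than $k$ ports in total, subject to three requirements. Each inner port is attached somewhere. A port is marked only where it is attached. The linked ports are exactly those marked somewhere. There are polynomially many descriptions.

Fix the blocks and the data of each of their vertices. It remains to choose the arcs inside the blocks, the locations of the inner ports, and the arcs into free vertices. Apart from the locations of linked ports, these choices give the following factors for each block $X$.
\begin{enumerate}
\item The arcs inside $X$, weighted by $\mu(X)$, give $m$ of the smaller pattern determined by $\bm b$.
\item The unlinked ports of $X$ must be distinct vertices of the prescribed colors and status. For color $i$, the free ports are chosen from $c'_i$ vertices. The covered ones are chosen from $c''_i-n_i-l_i$ vertices, where $n_i$ and $l_i$ count the vertices and the linked ports of $X$ of that color. This gives a product of falling factorials, whatever the locations of the linked ports are.
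\item The arcs from covered ports into $X$ give a monomial determined by the description.
\item A vertex $x\in X$ of color $i$ and a free vertex $v$ of color $i'$ give $y_{i'\to i}+y_{i\both i'}$ if $v$ is a port attached to $x$. Otherwise they give $1+y_{i\to i'}$.
\end{enumerate}
The product of these factors and $1/h!$ depends only on the description and on $\bm c'$. Call it the \emph{weight} of the description. In addition, each pair of free vertices of colors $i,i'$ gives $1+y_{i\to i'}+y_{i'\to i}+y_{i\both i'}$.

\para{Locating the linked ports} The \emph{state} of a block is its description with all entries of $\bm b$ truncated at $k$. There are boundedly many states.

For two blocks $X,X'$, let $I$ and $I'$ be the sets of linked ports of each that are located in the other. Their locations are color-preserving injections $\phi:I\to X'$ and $\phi':I'\to X$. The blocks must agree on their marked pairs:
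\[
\{(x,\phi(i)) : i\in I\text{ is marked at }x\}
=\{(\phi'(i'),x') : i'\in I'\text{ is marked at }x'\}.
\]
Every linked port is marked somewhere. The equality therefore forces $\phi'(I')$ to be the set of \emph{all} vertices of $X$ at which a port of $I$ is marked. In particular, there must be fewer than $k$ such vertices. The same holds for $\phi(I)$. Hence the sum over $(\phi,\phi')$ of the product of the factors $\beta$ depends only on $I$, $I'$ and the two states.

The only further requirement is that each linked port is located in exactly one other block. Apply Lemma~\ref{lem:join} with $M=\{0,1,2\}^k$ under truncated addition, representing sets of ports by their indicator vectors. It computes the total weight $\Lambda(\bm N)$ of these choices when $N_\sigma$ blocks have state $\sigma$.

\para{Summing over blocks} Take one variable in $\bm x$ for each entry of $\bm a$. Let $\bar{\bm b}$ be the projection of $\bm b$ to colors and outer ports. Define $A_{\sigma,\bm c'}(\bm x)$ as the sum, over descriptions of state $\sigma$, of their weight times $\bm x^{\bar{\bm b}}/\bm b!$. Define $F_{\bm c'}(\bm x)$ as the factor from pairs of free vertices times $\sum\bm x^{\bm a'}/\bm a'!$, where $\bm a'$ ranges over the vectors with color counts $\bm c'$. The product rule for labeled structures gives
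\[
s(\bm a)=\bm a!\,[\bm x^{\bm a}]\sum_{\bm c'}F_{\bm c'}(\bm x)\sum_{|\bm N|\le|\bm a|}\Lambda(\bm N)\prod_\sigma\frac{A_{\sigma,\bm c'}(\bm x)^{N_\sigma}}{N_\sigma!}.
\]
The sums have polynomially many terms. All Laurent polynomials involved have boundedly many variables and polynomially bounded degrees. So this expression can be evaluated in polynomial time.
\end{proof}

\subsection{Applications}

Let $f(X)=|N^-(X)|$. This function is submodular, since $f(X)+|X|$ is the size of the union of the closed in-neighborhoods of the vertices in $X$.

\begin{theorem}\label{thm:fan}
For fixed $k$, \Ctwo{} with cardinality constraints and one axiom $\ax{fan}_k(R,S)$ is domain-liftable.
\end{theorem}

\begin{proof}
By Menger's theorem, the axiom forbids exactly the nonempty sets $X\subseteq V\setminus S$ with $f(X)<k$. This is port-defined. It is coherent by Lemma~\ref{lem:solid}, after setting $f=\infty$ on sets that meet $S$. Apply Proposition~\ref{prop:ports} and Lemmas~\ref{lem:packing} and~\ref{lem:census}.
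\end{proof}

Without roots, a union of minimal sets with small boundary could fill the graph. We prevent this by a size bound that depends on the boundary.

\begin{theorem}\label{thm:vconn}
For fixed $k$, \Ctwo{} with cardinality constraints and one axiom $\ax{vconn}_k(R)$ is domain-liftable.
\end{theorem}

\begin{proof}
Domains of size $n\le2k^2$ can be handled by enumeration. For larger $n$, call a nonempty set $X$ bad if
\[
f(X)<k\qquad\text{and}\qquad |X|+kf(X)\le n/2+k^2 .
\]
This is port-defined. Let $G$ be undirected, and write $N(X)$ for the neighborhood and $N[X]=X\cup N(X)$. A bad set has $|N[X]|<n$, so $N(X)$ separates $G$. Conversely, if fewer than $k$ vertices separate $G$, a smallest remaining component is bad. Thus $G$ is $k$-connected exactly when it has no bad set.

Minimal bad sets are solid. For coherence, it suffices to show that two intersecting solid bad sets $X,Y$ have a solid bad union. We may assume that they are not nested. By Lemma~\ref{lem:solid}, the union is solid, and $f(X\cup Y)<\min(f(X),f(Y))$.

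A neighbor of $X\setminus N[Y]$ lies in $N(X)\setminus Y$ or in $N(Y)\cap X$. Adding the resulting bound to the symmetric one gives
\[
f(X\setminus N[Y])+f(Y\setminus N[X])\le f(X)+f(Y).
\]
Both differences are proper subsets, so by solidity one of them is empty. Say $X\subseteq N[Y]$. Then $|X\cup Y|<|Y|+k$, and
\[
|X\cup Y|+kf(X\cup Y)<|Y|+k+k(f(Y)-1)\le n/2+k^2 .
\]
So the union is bad.

Apply Proposition~\ref{prop:ports} and keep only the monomials in the variables $y_{i\both j}$. They come exactly from the undirected graphs, for which Lemma~\ref{lem:packing} applies. The result is the census polynomial, and Lemma~\ref{lem:census} finishes the proof.
\end{proof}

This completes the proof of Theorem~\ref{thm:table}.

\section{Hardness of Strong Vertex Connectivity}

For arc cuts, an in-solid set and an out-solid set are disjoint or nested. For vertex separators they can cross. We use two crossing families of small sets to force a two-dimensional structure.

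\subsection{A Digraph on the Torus}

Let $\mathbb T$ be the hexagonal tiling of the plane modulo $100$ times its translation lattice. It is a cubic graph on the torus. We call its vertices \emph{nodes}. The numbers of nodes and edges are both even. Any two distinct edges together lie on at least three faces, and any two distinct nodes together lie on at least four.

The edges of any cycle of $\mathbb T$ lie on at least seven faces. Indeed, a counterexample would have at most $18$ edges, so it would lift to the plane along with its incident faces. Choose a face inside the lifted cycle. On each of the six straight rays of faces from it, the first face outside the cycle is incident with the cycle. Some face inside the cycle is incident with it as well.

A \emph{dart} is a pair $(a,e)$, where the node $a$ is an endpoint of the edge $e$. Define a digraph $Q$ whose vertices are the darts and the faces of $\mathbb T$:
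\begin{itemize}
\item for distinct darts, there is an arc $(a,e)\to(a',e')$ exactly when $a$ is an endpoint of $e'$;
\item a dart $(a,e)$ is joined in both directions to the two faces containing $e$.
\end{itemize}

\begin{lemma}\label{lem:Q}
Let $U$ be a nonempty set of darts. Then $|N^-(U)|\ge7$ unless $U$ consists of the two darts of an edge. Likewise, $|N^+(U)|\ge7$ unless $U$ consists of the three darts at a node. In each exceptional case the value is $6$.
\end{lemma}

\begin{proof}
Let $E$ and $W$ be the sets of edges and nodes of the darts in $U$. Let $F$ be the set of faces containing an edge of $E$.

The set $N^-(U)$ consists of $F$ and the darts outside $U$ at endpoints of edges in $E$. If $E$ contains a cycle, then $|F|\ge7$. Otherwise $E$ has at least $|E|+1$ endpoints, so
\[
|N^-(U)|\ge3(|E|+1)-|U|+|F| .
\]
For $|E|\ge2$ this is at least $8$, since $|U|\le2|E|$ and $|F|\ge3$. For $|E|=1$ the exact value is $8-|U|$.

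Let $\partial W$ be the set of edges leaving $W$. The set $N^+(U)$ consists of $F$, the unused darts at $W$, and the far darts of the edges in $\partial W$. Thus
\[
|N^+(U)|=|F|+(3|W|-|U|)+|\partial W| .
\]
For $|W|=1$ and $|U|=1,2,3$, this equals $7,7,6$ respectively.

Let $|W|\ge2$. A node of $W$ lies on at most one face outside $F$, and if it does, it has two unused darts. Hence $|F|+3|W|-|U|$ is at least the number of faces meeting $W$. If $W$ spans a cycle, this number is at least $7$. Otherwise it is at least $4$, and $|\partial W|\ge|W|+2\ge4$.
\end{proof}

The pairs of $Q$ joined in both directions triangulate the torus. The three darts at a node form a triangle, and each face is joined to the cycle of twelve darts around it. Every other arc has the form $(a,e)\to(a',e')$ with $e'=aa'\ne e$. Draw it alongside the path through $(a,e')$. The \emph{basic triangles} are those of the triangulation and the triples $(a,e),(a,e'),(a',e')$. Filling all basic triangles gives a complex homotopy equivalent to the torus.

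A \emph{lift} of $Q$ is a digraph $D$ with a map $\pi$ onto $V(Q)$ of the following form. For every adjacent pair $q,q'$, there is a perfect matching between the fibers $\pi^{-1}(q)$ and $\pi^{-1}(q')$. Each matched pair carries the same arcs as $q,q'$, and there are no other arcs. A walk in the underlying graph of $Q$ lifts uniquely from any vertex over its start.

The lift is \emph{flat} if every closed walk that is contractible on the torus lifts only to closed walks. Equivalently, all lifts of basic triangles are closed. A nonempty set $U$ of vertices of $D$ over darts is \emph{in-tight} if $|N^-(U)|\le6$, and \emph{out-tight} if $|N^+(U)|\le6$.

\begin{lemma}\label{lem:tight}
Every in-tight set is a matched pair over the two darts of an edge. Every out-tight set is a pairwise matched triple over the three darts at a node. The lift is flat if and only if every vertex over a dart belongs to an in-tight set and to an out-tight set.
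\end{lemma}

\begin{proof}
Let $U$ be in-tight and put $\bar U=\pi(U)$. Every vertex of $N^-(\bar U)$ has a preimage in $N^-(U)$. By Lemma~\ref{lem:Q}, $\bar U$ consists of the darts of one edge. Moreover, $N^-(U)$ has exactly one vertex over each of the six members of $N^-(\bar U)$, and no others.

Each dart in $\bar U$ has an in-neighbor among these six. Distinct vertices in a fiber have distinct matching partners, so $U$ has only one vertex over that dart. Hence $\pi$ is injective on $U\cup N^-(U)$, and every arc of $Q$ into $\bar U$ lifts to an arc within this set. In particular, $U$ is a matched pair. Any triangle whose three sides are carried by arcs into $\bar U$ has a closed lift through $U$. The same argument applies to out-tight sets, using arcs out of $\bar U$.

Each basic triangle is covered by one of these two statements. The in-tight statement covers a face with the two darts of an edge, and it covers the triples $(a,e),(a,e'),(a',e')$. The out-tight statement covers a face with two darts at a node, and it covers the three darts at a node. So if every vertex over a dart lies in tight sets of both sorts, the lift is flat.

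Conversely, the arcs into the darts of an edge lie in a disc. So do the arcs out of the darts at a node. In a flat lift, each of these subgraphs lifts to disjoint copies of itself. The copies provide the required tight sets.
\end{proof}

\subsection{Selecting the Flat Lifts}

Fix $k\ge7$. Choose one dart of each edge and one dart at each node. In a lift, call the vertices over these darts \emph{in-marks} and \emph{out-marks}, respectively. Let $\Psi_k$ state the following.
\begin{enumerate}
\item The domain is partitioned into a set $K$ of size $7$, a set $K'$ of size $k-7$, and the fibers of a lift $D$ of $Q$ formed by $R$.
\item Each element of $K'$ is joined in both directions to every element. The elements of $K$ are joined in both directions to each other and to all vertices over faces.
\item A unary predicate $\ax{In}$ can hold only on in-marks, and a unary predicate $\ax{Out}$ only on out-marks.
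\item A vertex over a dart receives arcs from all of $K$ if it satisfies $\ax{In}$, and from none of $K$ otherwise. It sends arcs to all of $K$ if it satisfies $\ax{Out}$, and to none otherwise.
\end{enumerate}
Loops are present exactly on $K\cup K'$. Since $Q$ is fixed, this is a \Ctwo{} sentence with cardinality constraints. It has one unary predicate for each fiber, and the matchings are expressed by $\exists_{=1}$. Set $w(\ax{In})=w(\ax{Out})=-1$, and set all other weights to $1$.

\begin{lemma}\label{lem:select}
Fix $K$, $K'$ and $D$. The total weight of the choices of $\ax{In}$ and $\ax{Out}$ satisfying $\ax{strong}_k(R)$ is $1$ if $D$ is flat, and $0$ otherwise.
\end{lemma}

\begin{proof}
Every separator contains $K'$. So the axiom holds exactly when $G'=G(R)-K'$ stays strongly connected after the deletion of any six or fewer vertices. We claim that this is equivalent to the following condition: every in-tight set contains an $\ax{In}$-vertex, and every out-tight set contains an $\ax{Out}$-vertex.

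If an in-tight set has no $\ax{In}$-vertex, deleting its six in-neighbors makes it unreachable from $K$. The out-tight case is symmetric. Conversely, assume the condition and delete a set $T$ of at most six vertices. Then $K\setminus T$ is nonempty and strongly connected. Let $U$ be the set of remaining vertices that it cannot reach. These lie over darts and do not satisfy $\ax{In}$, and $N^-(U)\subseteq T$. A nonempty $U$ would be in-tight, so $U$ is empty. Symmetrically, every remaining vertex reaches $K\setminus T$. This proves the claim.

By Lemma~\ref{lem:tight}, every in-tight set contains exactly one in-mark. The sum over $\ax{In}$ thus factors over the in-marks. A mark in an in-tight set must satisfy $\ax{In}$ and contributes $-1$. Any other mark contributes $1-1=0$. The same holds for $\ax{Out}$.

The total is nonzero exactly when all marks lie in tight sets of the corresponding sort. Each vertex over a dart is equal or matched to the mark of its edge, and also to the mark of its node. By Lemma~\ref{lem:tight}, the total is therefore nonzero exactly when $D$ is flat. The numbers of marks are even, so its value is then $1$.
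\end{proof}

\subsection{From Flat Lifts to Tilings}

A \emph{tiling system} is a finite set of tiles with lists of permitted horizontal and vertical neighbors. We use the following result on the 1-1-N-M counting tiling problem.

\begin{lemma}[{\cite[Section~3.1]{KKKWW25}}]\label{lem:tiling}
There are a tiling system and tiles $t_1,\dots,t_4$ for which the following problem is $\SPone$-hard. Given positive integers $n_3,n_4$ in unary, put $N=n_3+n_4+2$, and count the tilings of the $N\times N$ grid whose first row is $t_1t_2t_3^{n_3}t_4^{n_4}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Decorate each tile with two Boolean flags, \emph{top} and \emph{left}. A top tile also carries a tag $i\in[4]$ and must be the tile $t_i$. Its tag is $1$ exactly when it is left.

A \emph{toroidal tiling} of a finite set consists of commuting permutations $g,h$ and an assignment of decorated tiles such that:
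\begin{itemize}
\item the top flag is invariant under $g$, and the left flag is invariant under $h$;
\item along $g$, the only tag transitions are $1\to2$, $2\to3$, $3\to3$, $3\to4$, $4\to4$ and $4\to1$;
\item the horizontal constraint holds for $(x,gx)$ unless $gx$ is left, and the vertical constraint holds for $(x,hx)$ unless $hx$ is top.
\end{itemize}
Let $C(\bm t)$ be the number of toroidal tilings of $[s]$ with decorated tile counts $\bm t$, where $s=|\bm t|$.

\para{Computing $C(\bm t)$ with the oracle} Fix a vertex $q_0$ of $Q$. Fix two closed walks at $q_0$ that represent a basis of the fundamental group $\mathbb Z^2$ of the torus. Lifting them defines permutations $g,h$ of the fiber over $q_0$, and these commute in a flat lift. For fixed fibers of size $s$, each commuting pair arises from exactly $(s!)^{|V(Q)|-1}$ flat lifts. Indeed, the matchings along a spanning tree of $Q$ are arbitrary, and together with $g,h$ they determine all other matchings.

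Extend $\Psi_k$ by unary predicates that assign decorated tiles to the fiber over $q_0$. To compare the tiles at $x$ and $gx$, use a fresh unary predicate for each tile and each position on the first walk. These predicates copy the tile of $x$ along successive matchings and are false outside the relevant fiber. Treat $h$ in the same way. The new predicates are uniquely determined, and all requirements are expressible in \FOtwo{}. Prescribe $\bm t$ by cardinality constraints.

By Lemma~\ref{lem:select}, the WFOMC of this fixed sentence with $\ax{strong}_k(R)$, on $n=k+s|V(Q)|$ elements, is
\[
\frac{n!}{7!\,(k-7)!\,(s!)^{|V(Q)|}}\,(s!)^{|V(Q)|-1}\,C(\bm t)
=\frac{n!}{7!\,(k-7)!\,s!}\,C(\bm t).
\]
Polynomially many oracle calls therefore give all $C(\bm t)$ with $|\bm t|\le N^2$.

\para{Extracting the grid tilings} By the exponential formula, the logarithm of $\sum_{\bm t}C(\bm t)\bm x^{\bm t}/|\bm t|!$ counts the toroidal tilings on which $\langle g,h\rangle$ is transitive. Its coefficients up to degree $N^2$ are computable in polynomial time. From them, obtain the number of transitive tilings of $N^2$ elements in which the tags $1,2,3,4$ occur $1,1,n_3,n_4$ times.

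In such a tiling, let $o$ be the unique element that is both top and left. If $g^ih^jo$ is top, then $h^jo$ is both top and left, so $h^jo=o$. Thus the top elements form the $g$-orbit of $o$, which has length $N$. In the same way, the left elements form the $h$-orbit of $o$. The argument also shows that $g^ih^jo=o$ implies $h^jo=g^io=o$. Since there are $N^2$ elements, the stabilizer of $o$ is $N\mathbb Z\times N\mathbb Z$.

The elements $g^ih^jo$ with $0\le i,j<N$ therefore form a tiled square. The tag rules force its first row to be $t_1t_2t_3^{n_3}t_4^{n_4}$. Conversely, each such tiled square gives exactly $(N^2)!$ transitive toroidal tilings of $[N^2]$. Dividing by this number solves the problem of Lemma~\ref{lem:tiling}.
\end{proof}

\begin{remark}\label{rem:needed}
The axiom $\ax{strong}_k$ can be written using local bad sets. Let $n>k$, and mark any $k$ vertices as roots; this multiplies the count by $\binom nk$. Call $U$ bad if it contains fewer than $k$ roots, and the number of its vertices with an in-neighbor outside $U$ is less than $\min(k,|U|)$. Also call $U$ bad if the same holds with out-neighbors. This is local with $t=1$.

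A bad set exhibits a separator of size less than $k$. Conversely, suppose that deleting $T$, with $|T|<k$, leaves nonempty sides $X,Y$ with no arc from $Y$ to $X$. Some root lies outside $T$, so $X\cup T$ or $Y\cup T$ is bad. Hence Theorem~\ref{thm:criterion} fails without coherence, unless $\SPone\subseteq\mathsf{FP}$.
\end{remark}

\section{Conclusion}

Locality and coherence together give a general sufficient condition for adding an axiom to \Ctwo{}. With the algorithm for vertex separators, the same expansion extends the connectivity axioms of \cite{KKWW24} to every fixed order for five of the six standard notions. For the sixth, strong vertex connectivity, the extension is $\SPone$-hard from order seven on.

Two questions remain. The first is the complexity of $\ax{strong}_k$ for $2\le k\le6$, which neither our algorithms nor our reduction decide. The second concerns the dependence on $k$. The exponents of our running times grow with $k$, and we do not know whether the tractable connectivity axioms stay tractable when $k$ is part of the input.

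\end{document}
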